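# When does one Taylor expansion reduce to another?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerda and Vaux Auclair showed that the pointwise reduction of Taylor expansions is conservative over β-reduction for finite λ-terms, but not for infinitary ones. We determine this reduction exactly, for all finite or infinitary λ⊥-terms and every semiring of coefficients with fractions. Over a ring the relation is total. Over any other such semiring, the expansion of M reduces to that of N if and only if M and N have the same Böhm tree and every finite prefix of N is a prefix of a finite β-reduct of M. We deduce a stronger conservativity theorem, and we refute and correct the conjecture of Cerda and Vaux Auclair on finite λ⊥-terms. We also determine when pointwise reduction is transitive.

## 1. Introduction

The Taylor expansion of Ehrhard and Regnier [ER08] maps a λ-term $M$ to a weighted sum $\mathcal T(M)$ of resource terms. The weights lie in a semiring $\mathbb S$ *with fractions*, meaning that every positive integer is invertible in $\mathbb S$. Pointwise reduction $\twoheadrightarrow$ lets each summand perform a finite resource reduction of its own. Definitions are recalled in Section 2.

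### Previous results

- **Simulation.** If $M\to_\beta^*N$, then $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$ [Vau19]. The same holds for infinitary β- and β⊥-reduction, by [CV23] for Boolean weights and [Cer24] in general.
- **Finite conservativity.** If $M,N$ are finite and ⊥-free, then $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$ implies $M\to_\beta^*N$ [CV, §3].
- **Infinitary non-conservativity.** The converse of infinitary simulation fails for a term called the Accordion [CV, §4]. Conservativity is recovered if $\twoheadrightarrow$ is replaced by a smaller, uniform reduction [CV, §5].

These results do not determine $\twoheadrightarrow$ itself between Taylor expansions. The last section of [CV] conjectures that for finite λ⊥-terms, $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$ implies $M\to_{\beta\bot}^*N$. Here a ⊥-step replaces a subterm without head normal form by ⊥. The transitivity of $\twoheadrightarrow$ is also recorded as open in [CV, §5.1], following [Cer24, Open question 3.17].

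### New results

A *term* is a finite or 001-infinitary λ⊥-term. We write $P\sqsubseteq M$, and call $P$ a *prefix* of $M$, if $P$ arises from $M$ by replacing some subterms by ⊥. A term is *strict* if it has no subterm $\lambda x.\bot$ or $\bot\,Q$. Every Taylor expansion is the expansion of a strict term.

**Theorem A.** *Let $\mathbb S$ be a semiring with fractions. If $\mathbb S$ is a ring, then $U\twoheadrightarrow V$ for all sums $U,V$. Otherwise, for every term $M$ and strict term $N$, we have $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$ if and only if both of the following hold:*

1. *every finite prefix of $N$ is a prefix of some $M'$ with $M\to_\beta^*M'$;*
2. *$\mathrm{BT}(M)=\mathrm{BT}(N)$.*

Thus rings must be excluded from any conservativity statement about $\twoheadrightarrow$, and otherwise the semiring is irrelevant.

**Corollary B.** *Suppose that $\mathbb S$ is not a ring, and let $M$ be any term.*

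1. *If $N$ is ⊥-free, then $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$ if and only if $N$ lies in the topological closure of $\{M' : M\to_\beta^*M'\}$.*
2. *If $N$ is finite and strict, then $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$ if and only if $M\to_\beta^*M'\sqsupseteq N$ for some $M'$ with $\mathrm{BT}(M')=\mathrm{BT}(N)$. The conjecture of [CV] is false.*
3. *If $N$ is ⊥-free, then $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$ is equivalent to infinitary β-reducibility $M\to_\beta^\infty N$ under either of these hypotheses:*
   - *(a) every infinite subterm of $N$ has a weak head normal form;*
   - *(b) whenever $M\to_\beta^*M'$, every subterm of $M'$ has only finitely many distinct weak head reducts.*

Part 3(a) contains the finite conservativity theorem of [CV], where the hypothesis is vacuous. Part 1 contains the existence of the resource reduction for the Accordion.

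A commutative monoid has *refinement* if, whenever $a+b=c+d$, some $2\times2$ matrix over it has row sums $a,b$ and column sums $c,d$. Let $\bar{\mathbb S}$ be the quotient of $\mathbb S$ by its additively invertible elements (Section 3).

**Theorem C.** *The relation $\twoheadrightarrow$ is always transitive on Taylor expansions. On arbitrary sums, it is transitive if and only if $(\bar{\mathbb S},+)$ has refinement. This holds for the Booleans, $\mathbb Q_{\ge0}$ and $\mathbb R_{\ge0}$. It fails for the semiring of everywhere non-negative real polynomials.*

Necessity in Theorem A uses the mashup technique of [KV23, CV]. The main work is sufficiency. The reducts that witness different prefixes of $N$ are not assumed to lie on one reduction sequence, and the weight of a summand of $\mathcal T(M)$ can be spent only once. We show that at each node, either the witnesses can be made to agree, or they can be taken to begin with arbitrarily many weak head steps. In the second case they can be made to use disjoint parts of the expansion.

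## 2. Definitions and background

### 2.1 Terms

Terms are possibly infinite trees built from variables, ⊥, abstraction and application. They are taken up to α-equivalence and have finitely many free variables. Every infinite branch must enter the argument of an application infinitely often [KKSV97]. Application associates to the left. We write $\to$ for one β-step. A *reduct* is always obtained in finitely many steps.

The Böhm tree $\mathrm{BT}(M)$ is $\lambda\vec x.\,y\,\mathrm{BT}(M_1)\cdots\mathrm{BT}(M_n)$ if $M\to^*\lambda\vec x.\,y\,M_1\cdots M_n$. It is ⊥ if $M$ has no such reduct.

We treat ⊥ as an inert constant. In [CV], terms are further quotiented by $\lambda x.\bot=\bot\,Q=\bot$. The strict representative $M^\circ$ of $M$ is obtained by collapsing to ⊥ every maximal subterm whose leftmost leaf is ⊥. This operation preserves Taylor expansions and Böhm trees and is compatible with β-reduction. Also, a strict $P$ satisfies $P\sqsubseteq M$ if and only if $P\sqsubseteq M^\circ$. Our results can therefore be read in that quotient.

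For $d\ge1$, let $N{\restriction}d$ be obtained from $N$ by replacing with ⊥ every argument reached by entering $d$ nested arguments. It is finite by König's lemma. These prefixes increase with $d$, and every finite prefix of $N$ lies below one of them. If $N$ is strict, so is $N{\restriction}d$, and if $N\ne\bot$, then $N{\restriction}d\neq\bot$. The sets $\{L:L{\restriction}d=N{\restriction}d\}$ are the basic neighbourhoods of $N$ in the usual topology.

A *weak head step* is
$$(\lambda x.P)\,Q\,Q_1\cdots Q_n\to P[Q/x]\,Q_1\cdots Q_n .$$
These steps are deterministic. We write $M^{(k)}$ for the result of $k$ such steps, when it exists. A term *has a weak head normal form* if it reduces to an abstraction or to some $x\,Q_1\cdots Q_n$.

**Definition 2.1.** We say that $M$ *covers* $N$, written $M\rhd N$, if every finite prefix of $N$ is a prefix of a reduct of $M$. We say that $M$ *escapes to* $N$, written $M\nearrow N$, if $M^{(k)}$ exists and covers $N$ for every $k\ge0$.

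**Definition 2.2.** The relation $\Rrightarrow$ is defined by possibly infinite derivations with the following rules.

- (atom) If $M\to^*a$, where $a$ is a variable or ⊥, then $M\Rrightarrow a$.
- (λ) If $M\to^*\lambda x.P$ and $P\Rrightarrow P'$, then $M\Rrightarrow\lambda x.P'$.
- (@) If $M\to^*PQ$, $P\Rrightarrow P'$ and $Q\Rrightarrow Q'$, then $M\Rrightarrow P'Q'$.
- (esc) If $M\nearrow N$, then $M\Rrightarrow N$.

Without (esc), these rules define the usual 001-infinitary reduction $\to_\beta^\infty$. Its guard condition holds automatically, because the right-hand side is a term. Both relations are reflexive.

### 2.2 Resource terms

Resource terms are given by $s::=x\mid\lambda x.s\mid s[t_1,\dots,t_n]$, where the brackets denote a finite multiset. The size $\|s\|$ counts variable occurrences, abstractions and applications. Constructors extend multilinearly to sums. We write $X_t$ for the coefficient of $t$ in a sum $X$, and say that $t$ *occurs* in $X$ if $X_t\ne0$.

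If $x$ has exactly $n$ free occurrences $x_1,\dots,x_n$ in $u$, then
$$(\lambda x.u)[v_1,\dots,v_n]\to_r\sum_{\sigma\in\mathfrak S_n}u[v_{\sigma(1)}/x_1,\dots,v_{\sigma(n)}/x_n].$$
Otherwise this redex reduces to $0$. Reduction extends to contexts and, additively, to *finite sums*, which always have coefficients in $\mathbb N$.

For possibly infinite $\mathbb S$-weighted sums, $U\twoheadrightarrow V$ means that
$$U=\sum_i a_iu_i,\qquad V=\sum_i a_iV_i,\qquad u_i\to_r^*V_i .$$
Here $a_i\in\mathbb S$, the $u_i$ are resource terms and the $V_i$ are finite sums. The families must be *summable*: each resource term equals $u_i$ for only finitely many $i$, and occurs in $V_i$ for only finitely many $i$. The relation $\twoheadrightarrow$ is reflexive and compatible with addition.

The Taylor expansion satisfies $\mathcal T(x)=x$, $\mathcal T(\bot)=0$, $\mathcal T(\lambda x.P)=\lambda x.\mathcal T(P)$ and
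$$\mathcal T(PQ)=\sum_{n\ge0}\frac1{n!}\,\mathcal T(P)[\underbrace{\mathcal T(Q),\dots,\mathcal T(Q)}_{n}].\tag{1}$$
These equations define each coefficient by induction on the resource term. We compute in $\mathbb Q_{\ge0}$ and read the result in $\mathbb S$ through the canonical homomorphism.

Equivalently, one may use *ordered approximants*, which have lists in place of multisets (compare the rigid approximants of [OV22]). Give such an approximant the weight $\prod 1/n!$, where $n$ ranges over the lengths of its lists. Then $\mathcal T(M)$ is the weighted sum of the ordered approximants of $M$, with the order forgotten.

Let $|M|$ be the support of $\mathcal T(M)$. The following facts are immediate.

- The coefficient of $s\in|M|$ is a positive rational $w(s)$ that depends only on $s$.
- $|M|$ has finitely many elements of each size.
- $P\sqsubseteq M$ implies $|P|\subseteq|M|$, and $|M|=\bigcup_d|M{\restriction}d|$.

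### 2.3 Results used without proof

**(F1) Standardisation** [Plo75]. If $A\to^*A'$ for finite terms, then some $A^{(k)}$ has the same root symbol as $A'$, and its immediate subterms reduce to those of $A'$.

**(F2) Resource normalisation** [ER08]. Resource reduction of finite sums is confluent and strongly normalising. Every term occurring in a one-step reduct of $s$ is smaller than $s$. We write $\mathrm{nf}$ for the normal form, which is additive.

**(F3) Commutation** ([ER06, ER08]; for infinitary λ⊥-terms, [CV23, §5]). We have
$$\bigcup_{s\in|M|}\operatorname{supp}\mathrm{nf}(s)=|\mathrm{BT}(M)|,$$
and this set determines $\mathrm{BT}(M)$.

**(F4) Disjointness** [ER08]. Distinct $s,s'\in|M|$ have normal forms with disjoint supports.

The cited form of (F4) concerns finite ⊥-free terms. The general case follows by taking a finite prefix whose support contains $s$ and $s'$, and replacing its ⊥'s by a variable.

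### 2.4 The full statement

**Definition 2.3.** A *strategy* on $M$ assigns to each $s\in|M|$ one finite sum $V(s)$ with $s\to_r^*V(s)$. It is *correct for $N$ at $t$* if $V(s)_t\ne0$ for only finitely many $s$, and
$$\sum_{s\in|M|}w(s)\,V(s)_t=\mathcal T(N)_t\quad\text{in }\mathbb Q_{\ge0}.$$
We write $V:M\rightsquigarrow N$ if $V$ is correct for $N$ at every resource term. We write $M\rightsquigarrow N$ if such a $V$ exists.

If $V:M\rightsquigarrow N$, then every $V(s)$ is supported in $|N|$. Moreover, $M\rightsquigarrow N$ implies $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$ over every $\mathbb S$.

**Theorem 2.4.** *Suppose that $\mathbb S$ is not a ring. For a term $M$ and a strict term $N$, the following are equivalent.*

1. *$\mathcal T(M)\twoheadrightarrow\mathcal T(N)$ over $\mathbb S$.*
2. *$M\rhd N$ and $\mathrm{BT}(M)=\mathrm{BT}(N)$.*
3. *$M\Rrightarrow N'\sqsupseteq N$ for some term $N'$ with $\mathrm{BT}(N')=\mathrm{BT}(N)$.*
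4. *$M\rightsquigarrow N$.*

Condition 3 shows that pointwise reduction adds only two things to infinitary β-reduction: escapes, and erasures that preserve the Böhm tree. Condition 4 shows that it is never necessary to split a weight between several reductions.

## 3. The coefficients

Let $K$ be the set of additively invertible elements of $\mathbb S$. It is an additive group and a two-sided ideal, and $a+b\in K$ implies $a,b\in K$.

Define $\bar{\mathbb S}$ by identifying $a$ with $a+k$ for all $k\in K$. This is a semiring with fractions, and it is *positive*: $a+b=0$ implies $a=b=0$. It is the zero semiring exactly when $\mathbb S$ is a ring. Write $\bar U$ for the image of a sum $U$.

**Lemma 3.1.** *$U\twoheadrightarrow V$ over $\mathbb S$ if and only if $\bar U\twoheadrightarrow\bar V$ over $\bar{\mathbb S}$.*

*Proof.* For the forward direction, apply the quotient map to the coefficients.

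For the converse, put $e_0(t)=t$ and $e_{n+1}(t)=(\lambda x.x)[e_n(t)]$, so that $e_{n+1}(t)\to_re_n(t)$. If $Z=\sum_tz_t\,t$ has all its coefficients in $K$, then
$$0=\sum_{t,\,n\ge1}\bigl(z_te_n(t)+(-z_t)e_n(t)\bigr)\twoheadrightarrow\sum_{t,\,n\ge1}\bigl(z_te_{n-1}(t)+(-z_t)e_n(t)\bigr)=Z.$$
These families are summable, since a given term equals $e_n(t)$ for only finitely many pairs $(n,t)$.

Now lift the coefficients of a reduction $\bar U\twoheadrightarrow\bar V$ to $\mathbb S$. This gives $U'\twoheadrightarrow V'$ with $U=U'+X$ and $V=V'+Y$, where $X,Y$ have coefficients in $K$. Add to it the reductions $X\twoheadrightarrow X$ and $0\twoheadrightarrow Y-X$. ∎

There is only one sum over the zero semiring, so this proves the ring case of Theorem A. A similar collapse, caused by fixed points and negative coefficients, is known for the algebraic λ-calculus [Vau09].

In Sections 4–7 we assume that $\mathbb S$ is not a ring.

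## 4. Necessity

**Lemma 4.1.** *Let $M,N$ be terms with $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$. Then every $t\in|N|$ occurs in a reduct of some $s\in|M|$, and $\mathrm{BT}(M)=\mathrm{BT}(N)$.*

*Proof.* By Lemma 3.1 we may assume that $\mathbb S$ is positive and non-zero. Each $w(s)$ is a unit of $\mathbb S$, hence non-zero.

Take families $(a_i,u_i,V_i)$ witnessing the reduction, and discard the indices with $a_i=0$. By positivity, the set of the $u_i$ is $|M|$ and $\bigcup_i\operatorname{supp}V_i=|N|$. This gives the first claim. Since $\mathrm{nf}(u_i)=\mathrm{nf}(V_i)$, the unions in (F3) for $M$ and $N$ coincide. This gives the second. ∎

The next proof is the mashup argument of [KV23] and [CV, §3 and §4.1], applied to prefixes.

**Lemma 4.2.** *If $N$ is strict and $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$, then $M\rhd N$.*

*Proof.* Define $M\vdash s$ by induction on $s$:

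- $M\vdash x$ if $M\to^*x$;
- $M\vdash\lambda x.u$ if $M\to^*\lambda x.P$ with $P\vdash u$;
- $M\vdash u[v_1,\dots,v_n]$ if $M\to^*PQ$ with $P\vdash u$ and $Q\vdash v_i$ for all $i$.

Clearly $s\in|M|$ implies $M\vdash s$, and $M\to^*M'\vdash s$ implies $M\vdash s$.

*Substitution.* Suppose that $P\vdash u$. Let $u'$ arise from $u$ by replacing each free occurrence of $x$ with some $v$ such that $Q\vdash v$. Then $P[Q/x]\vdash u'$, by induction on $u$. If $u=x$, then $P[Q/x]\to^*Q\vdash u'$. The other cases follow because $P\to^*P'$ implies $P[Q/x]\to^*P'[Q/x]$.

*Reduction.* If $M\vdash s$ and $s\to_rX$, then $M\vdash t$ for every $t$ occurring in $X$. For a root redex $s=(\lambda x.u)[v_1,\dots,v_n]$, we have $M\to^*(\lambda x.P)Q\to P[Q/x]$ with $P\vdash u$ and $Q\vdash v_i$. The substitution property then applies. Other redexes are handled by induction on their position.

By Lemma 4.1, it follows that $M\vdash t$ for all $t\in|N|$.

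For a finite strict $P\ne\bot$, define $\ell(P)\in|P|$ by
$$\ell(x)=x,\qquad\ell(\lambda x.P)=\lambda x.\ell(P),\qquad\ell(P\bot)=\ell(P)[\,],\qquad\ell(PQ)=\ell(P)[\ell(Q)]\ \ (Q\ne\bot).$$
Induction on $P$ shows that $M\vdash\ell(P)$ implies $M\to^*M'\sqsupseteq P$ for some $M'$. Indeed, perform the reduction given by the definition of $\vdash$, then apply the induction hypothesis to each immediate subterm of $P$ other than ⊥.

If $N\ne\bot$, apply this to every $P=N{\restriction}d$. If $N=\bot$, there is nothing to prove. ∎

## 5. The structure of covering

Postponing a step past a weak head step can duplicate it infinitely often in an infinite term. We therefore apply standardisation only to finite prefixes.

**Lemma 5.1.**

1. *If $A\sqsubseteq M$ and $A\to A'$, then $M\to M'\sqsupseteq A'$ by contracting the redex at the same position. A weak head step gives a weak head step.*
2. *If $M\to^*M'\sqsupseteq P$ with $P$ finite, then $A\to^*A'\sqsupseteq P$ for some finite $A\sqsubseteq M$.*
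3. *If moreover $P\ne\bot$, there is a $k$ with the following property: $M^{(k)}$ has the same root symbol as $P$, and each immediate subterm of $P$ is a prefix of a reduct of the corresponding subterm of $M^{(k)}$.*

*Proof.* Part 1 holds because substitution is monotone for $\sqsubseteq$.

For part 2, by part 1 and induction it suffices to treat one step, contracting $(\lambda x.B)C$. The nodes of $B[C/x]$ at distance less than $h$ from its root depend only on the nodes of $B$ and $C$ at distance less than $h$ from their roots. So we can obtain $A$ by cutting $M$ at a sufficiently large distance from its root.

For part 3, apply (F1) to $A\to^*A'$, and transfer the resulting reductions to $M$ by part 1. ∎

**Lemma 5.2.** *If $M\rhd N$ and $N\ne\bot$, then at least one of the following holds.*

- *(D) Some $M^{(k)}$ has the same root symbol as $N$, and its immediate subterms cover those of $N$.*
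- *(E) $M\nearrow N$, the term $N$ is infinite, and $M$ has infinitely many distinct weak head reducts.*

*Proof.* Let $k_d$ be the least $k$ with the property in Lemma 5.1(3) for $P=N{\restriction}d$. An index that works for $d+1$ also works for $d$, so $(k_d)$ is non-decreasing. If it is bounded, its eventual value works for every $d$, and (D) holds.

Otherwise $k_d\to\infty$. Given $k$ and $d$, choose $e\ge d$ with $k_e\ge k$. Then
$$M^{(k)}\to^*M^{(k_e)}\to^*M'\sqsupseteq N{\restriction}e\sqsupseteq N{\restriction}d$$
for some $M'$. Hence $M\nearrow N$.

In this case $N$ is infinite, since otherwise $N{\restriction}d$, and hence $k_d$, would be eventually constant. Finally, by minimality, distinct values of $k_d$ give distinct terms $M^{(k_d)}$. ∎

We now iterate this lemma from the root downwards, in the manner of coinductive standardisation [EP13].

**Proposition 5.3.** *If $M\rhd N$, then $M\Rrightarrow N'$ for some term $N'\sqsupseteq N$. The derivation can be chosen so that in each instance $R\nearrow L$ of (esc):*

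- *$L$ is an infinite subterm of $N$;*
- *$R$ is a subterm of a reduct of $M$, and has infinitely many distinct weak head reducts.*

*Proof.* Build a tree of pairs $(R,L)$ with $R\rhd L$, starting from $(M,N)$. If $L=\bot$, stop and call the leaf *open*. Otherwise apply Lemma 5.2. If (D) holds, continue with the pairs of corresponding immediate subterms of $R^{(k)}$ and $L$. If (D) fails, then (E) holds, and we stop.

By induction on the position of a node, $L$ is the subterm of $N$ at that position, and $R$ is the subterm at that position of some reduct of $M$.

Obtain $N'$ from $N$ by putting $R$ in place of ⊥ at every open leaf $(R,\bot)$. Every infinite branch of $N'$ is a branch of $N$ or ends in a branch of one such $R$. The free variables of $N'$ are among those of $M$ and $N$. Hence $N'$ is a term, and $N\sqsubseteq N'$.

The tree gives a derivation of $M\Rrightarrow N'$. Use (atom), (λ) or (@) at the (D)-nodes, use (esc) at the (E)-leaves, and attach a derivation of $R\to_\beta^\infty R$ at each open leaf. ∎

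## 6. Constructing the resource reduction

### 6.1 Operations on strategies

The identity strategy witnesses $M\rightsquigarrow M$. If $A:M\rightsquigarrow H$ and $V$ is a strategy on $H$, define a strategy on $M$ by
$$(A;V)(s)=\sum_uA(s)_u\,V(u).$$
For strategies $V$ on $P$ and $W$ on $Q$, define strategies on $\lambda x.P$ and $PQ$ by
$$(\lambda x.V)(\lambda x.s)=\lambda x.V(s),\qquad(V@W)(s_0[s_1,\dots,s_n])=V(s_0)[W(s_1),\dots,W(s_n)].$$

**Lemma 6.1.**

1. *If $V$ is correct for $N$ at $t$, so is $A;V$.*
2. *If $V$ is correct for $P'$ at $t$, then $\lambda x.V$ is correct for $\lambda x.P'$ at $\lambda x.t$.*
3. *If $V$ is correct for $P'$ at $t_0$, and $W$ is correct for $Q'$ at $t_1,\dots,t_n$, then $V@W$ is correct for $P'Q'$ at $t_0[t_1,\dots,t_n]$.*

*In parts 2 and 3, correctness at resource terms not of the displayed form is automatic. In particular, $\rightsquigarrow$ is transitive and compatible with abstraction and application.*

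*Proof.* For part 1, only finitely many $u$ have $V(u)_t\ne0$, and each such $u$ occurs in only finitely many $A(s)$. Moreover,
$$\sum_sw(s)\sum_uA(s)_uV(u)_t=\sum_{u\in|H|}w(u)V(u)_t=\mathcal T(N)_t .$$

Part 2 is immediate.

For part 3, put $t=t_0[t_1,\dots,t_n]$. Let $O$ be the finite set of distinct lists $(t'_1,\dots,t'_n)$ that enumerate this multiset. For any sums $X_0,\dots,X_n$,
$$\bigl(X_0[X_1,\dots,X_n]\bigr)_t=(X_0)_{t_0}\sum_{t'\in O}\prod_{i=1}^n(X_i)_{t'_i}.$$
Only approximants $s_0[s_1,\dots,s_n]$ with this same $n$ can contribute to $t$. By the formula and the hypotheses, only finitely many do. Using (1),
$$\begin{aligned}
\sum_sw(s)(V@W)(s)_t
&=\frac1{n!}\sum_{s_0\in|P|}w(s_0)V(s_0)_{t_0}\sum_{t'\in O}\prod_{i=1}^n\ \sum_{s_i\in|Q|}w(s_i)W(s_i)_{t'_i}\\
&=\frac1{n!}\,\mathcal T(P')_{t_0}\sum_{t'\in O}\prod_{i=1}^n\mathcal T(Q')_{t'_i}\\
&=\mathcal T(P'Q')_t .
\end{aligned}$$

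At resource terms not of the displayed form, all the coefficients involved are zero. ∎

### 6.2 Finite reductions

The next lemma is the finite simulation theorem of [Vau19], with a bound on sizes.

**Lemma 6.2.** *If $k\ge0$ and $M^{(k)}\to^*M'$, there is a strategy $V:M\rightsquigarrow M'$ such that $\|s\|\ge\|t\|+k$ whenever $t$ occurs in $V(s)$.*

*Proof.* Consider first a root step $(\lambda x.P)Q\to P[Q/x]$. Let $V$ contract the root redex of each approximant $s=(\lambda x.u)[v_1,\dots,v_n]$. If $t$ occurs in $V(s)$, then $\|u\|\le\|t\|$ and $\sum_i\|v_i\|\le\|t\|$. So only finitely many $s$ contribute to $t$.

Every ordered approximant of $P[Q/x]$ is uniquely of the form $r[q_1/x_1,\dots,q_n/x_n]$. Here $r$ is an ordered approximant of $P$, the $x_i$ are its occurrences of $x$ from left to right, and the $q_i$ are ordered approximants of $Q$. This follows by induction on the approximant. Conversely, every such expression is an ordered approximant of $P[Q/x]$, and its weight is the product of the weights of $r,q_1,\dots,q_n$.

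The ordered approximant $(\lambda x.r)(q_1,\dots,q_n)$ of the redex has that same weight divided by $n!$. When we sum over all lists $(q_i)$, the $n!$ permutations in the resource step cancel this factor. Hence $V:(\lambda x.P)Q\rightsquigarrow P[Q/x]$.

By Lemma 6.1, every β-step now has a correct strategy. For a weak head step, this strategy is $V@\mathrm{id}@\cdots@\mathrm{id}$. It contracts one redex in every approximant, so it strictly decreases sizes. No strategy increases sizes. Composing the strategies along $M\to^*M^{(k)}\to^*M'$ proves the lemma. ∎

### 6.3 Escapes

**Lemma 6.3.** *If $M\nearrow N$, then $M\rightsquigarrow N$.*

*Proof.* Let $s\in|M|$. Lemma 6.2 with $k=\|s\|$ and $M'=M^{(k)}$ shows that $s\to_r^*0$. By confluence, every term occurring in a reduct of $s$ also has normal form $0$. So we may discard any summands of such a reduct. In particular,
$$s\to_r^*X\quad\Longrightarrow\quad s\to_r^*X_t\cdot t\qquad\text{for every resource term }t.\tag{2}$$

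Enumerate $|N|$ without repetition as a finite or infinite sequence $t_1,t_2,\dots$. We construct strategies $V_i$ on $M$ and pairwise disjoint finite sets $F_i\subseteq|M|$.

Suppose that $F_1,\dots,F_{i-1}$ have been chosen. Let $k$ bound the sizes of all their elements. The term $t_i$ belongs to the support of a finite prefix of $N$. Since $M^{(k)}\rhd N$, there is a reduct $M_i$ of $M^{(k)}$ with $t_i\in|M_i|$. Take $V_i:M\rightsquigarrow M_i$ from Lemma 6.2, and set
$$F_i=\{s\in|M|:V_i(s)_{t_i}\ne0\}.$$
This set is finite. Its elements have size greater than $k$, so it is disjoint from the earlier sets. Since Taylor coefficients depend only on the resource term,
$$\sum_{s\in F_i}w(s)V_i(s)_{t_i}=\mathcal T(M_i)_{t_i}=w(t_i)=\mathcal T(N)_{t_i}.\tag{3}$$

Define $V(s)=V_i(s)_{t_i}\cdot t_i$ for $s\in F_i$, and $V(s)=0$ if $s$ lies in no $F_i$. By (2), and since every $s$ reduces to $0$, this is a strategy. The term $t_i$ occurs in $V(s)$ exactly when $s\in F_i$, and no term outside $|N|$ occurs at all. By (3), $V:M\rightsquigarrow N$. ∎

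### 6.4 Infinite derivations

The next proposition extends the infinitary simulation theorem of [CV23, Cer24] to derivations that use (esc).

**Proposition 6.4.** *If $M\Rrightarrow N$, then $M\rightsquigarrow N$.*

*Proof.* Fix a derivation, and write $M_p\Rrightarrow N_p$ for the conclusion at its node $p$. At each node we choose a strategy $A_p$ and impose an equation on a strategy $V_p$ on $M_p$.

- At (atom) or (esc), choose $A_p:M_p\rightsquigarrow N_p$ by Lemma 6.2 or Lemma 6.3. Put $V_p=A_p$.
- At (λ) with premise $q$, choose $A_p:M_p\rightsquigarrow\lambda x.M_q$ by Lemma 6.2. Put $V_p=A_p;(\lambda x.V_q)$.
- At (@) with premises $q,r$, choose $A_p:M_p\rightsquigarrow M_qM_r$ by Lemma 6.2. Put $V_p=A_p;(V_q@V_r)$.

These equations define $V_p(s)$ by induction on $\|s\|$, simultaneously for all $p$. Indeed, they evaluate $V_q$ and $V_r$ only on proper subterms of terms occurring in $A_p(s)$, and those subterms are smaller than $s$. The same induction shows that $V_p(s)$ is a finite sum and that $s\to_r^*V_p(s)$.

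We now show by induction on $\|t\|$, simultaneously for all $p$, that $V_p$ is correct for $N_p$ at $t$. At (atom) and (esc), this holds by the choice of $A_p$. At the other nodes, Lemma 6.1 reduces the claim to correctness of the premises' strategies at proper subterms of $t$, which is the induction hypothesis.

At the root of the derivation we obtain $M\rightsquigarrow N$. ∎

### 6.5 Erasure

**Lemma 6.5.** *If $N\sqsubseteq N'$ and $\mathrm{BT}(N)=\mathrm{BT}(N')$, then $N'\rightsquigarrow N$.*

*Proof.* We have $|N|\subseteq|N'|$. Let $s\in|N'|\setminus|N|$, and suppose that some $t$ occurs in $\mathrm{nf}(s)$. By (F3), $t$ also occurs in $\mathrm{nf}(s')$ for some $s'\in|N|$. Then $s$ and $s'$ are distinct elements of $|N'|$, contradicting (F4). Hence $\mathrm{nf}(s)=0$.

The required strategy fixes the elements of $|N|$ and sends all other elements of $|N'|$ to $0$. ∎

### 6.6 Proof of Theorems 2.4 and A

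1 ⇒ 2 follows from Lemmas 4.1 and 4.2.

For 2 ⇒ 3, Proposition 5.3 gives $M\Rrightarrow N'\sqsupseteq N$. By Proposition 6.4, $M\rightsquigarrow N'$, so $\mathcal T(M)\twoheadrightarrow\mathcal T(N')$. Lemma 4.1 then gives $\mathrm{BT}(N')=\mathrm{BT}(M)=\mathrm{BT}(N)$.

For 3 ⇒ 4, Proposition 6.4 and Lemma 6.5 give $M\rightsquigarrow N'\rightsquigarrow N$. Compose these by Lemma 6.1.

Finally, 4 ⇒ 1 holds by definition.

Theorem A is the equivalence of 1 and 2, together with the ring case from Section 3. ∎

## 7. Consequences for conservativity

**Proof of Corollary B(1).** For ⊥-free $N$, the relation $M\rhd N$ says exactly that every neighbourhood of $N$ contains a reduct of $M$. It is necessary by Lemma 4.2.

Conversely, if $M\rhd N$, then Proposition 5.3 gives $M\Rrightarrow N'\sqsupseteq N$. Since $N$ contains no ⊥, we have $N'=N$. Proposition 6.4 concludes the proof. ∎

**Proof of Corollary B(2).** For finite $N$, covering means that $M\to^*M'\sqsupseteq N$ for some $M'$. Böhm trees are invariant under β-reduction, so the equivalence follows from Theorem A.

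For a counterexample to the conjecture, take distinct variables $x,y,z$ and put
$$M=(\lambda x.y)\,z,\qquad N=(\lambda x.y)\,\bot .$$
Then
$$\mathcal T(M)=\sum_{n\ge0}\frac1{n!}(\lambda x.y)[\underbrace{z,\dots,z}_n]\twoheadrightarrow(\lambda x.y)[\,]=\mathcal T(N),$$
because every summand with $n\ge1$ reduces to $0$. However, every subterm of $M$ has a head normal form. The only β⊥-reducts of $M$ are therefore $M$ and $y$, and neither is $N$. ∎

**Proof of Corollary B(3).** If $M\to_\beta^\infty N$, apply Proposition 6.4.

Conversely, suppose that $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$. Lemma 4.2 and Proposition 5.3 give a derivation of $M\Rrightarrow N$. It suffices to show that this derivation has no instance $R\nearrow L$ of (esc). Under hypothesis (b), this is immediate from Proposition 5.3.

Under hypothesis (a), such an $L$ would have a weak head normal form. Some reduct of $L$ would then have a prefix $P$ of the form $\lambda x.\bot$ or $x\bot\cdots\bot$. By Lemma 5.1(2), some finite prefix of $L$ has a reduct above $P$. Since $R\rhd L$, Lemma 5.1(1) shows that $R$ also has a reduct above $P$.

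Apply Lemma 5.1(3), by induction on the number of arguments in $P$. It shows that weak head reduction takes $R$ to an abstraction or to some $x\,R_1\cdots R_n$, where it stops. This contradicts $R\nearrow L$. ∎

**Example 7.1 (a shorter Accordion).** One infinite subterm without weak head normal form is enough to break conservativity. Let $f,z$ be free variables, let $f^\omega=f(f(\cdots))$, and put
$$W=\lambda u.\lambda y.\,u\,u\,(f\,y),\qquad M=W\,W\,z,\qquad N=W\,W\,f^\omega .$$
Since $M\to^*WW(f^nz)$ for all $n$, Corollary B(1) gives $\mathcal T(M)\twoheadrightarrow\mathcal T(N)$.

Now consider the terms generated by
$$C::=WW\mid\lambda y.C\mid C\,(f^nv),$$
where $v$ is a variable and $f$ is never bound. This class contains $M$ and is closed under β-reduction. Every argument in its terms is finite and normal.

A derivation of $M\to_\beta^\infty N$ would require $M\to^*PQ$ with $Q\to_\beta^\infty f^\omega$. This is impossible, because $Q$ is finite and normal. The only infinite subterm of $N$ without a weak head normal form is $N$ itself.

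## 8. Transitivity

We prove Theorem C. Over a ring, $\twoheadrightarrow$ is total. Otherwise, its transitivity on Taylor expansions follows from Theorem 2.4(4) and Lemma 6.1.

For arbitrary sums, Lemma 3.1 allows us to assume that $\mathbb S=\bar{\mathbb S}$ is positive. The relevance of refinement to decomposing pointwise reductions is noted in [CV, §4.3].

**Transitivity implies refinement.** Write $e_n$ for the term $e_n(x)$ of Lemma 3.1. Its reducts are exactly the single terms $e_m$ with $m\le n$. If $a+b=c+d$, then
$$a\,e_3+b\,e_2\twoheadrightarrow(a+b)\,e_1=c\,e_1+d\,e_1\twoheadrightarrow c\,e_1+d\,e_0 .$$

By transitivity, some family $(a_i,u_i,V_i)$ witnesses a direct reduction from the first sum to the last. Discard its zero coefficients. By positivity, every $u_i$ is $e_3$ or $e_2$, and every $V_i$ is $e_1$ or $e_0$. By summability, the family is finite. Adding up the $a_i$ for each of the four possible pairs $(u_i,V_i)$ gives a matrix with row sums $a,b$ and column sums $c,d$.

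**Refinement implies transitivity.** By induction, refinement extends to any two non-empty finite families with equal sums. By iteration, any finitely many finite decompositions of one element have a common refinement.

Suppose that
$$U=\sum_ia_iu_i,\qquad\sum_ia_iV_i=\sum_jb_jv_j,\qquad W=\sum_jb_jW_j,$$
where $u_i\to_r^*V_i$, $v_j\to_r^*W_j$, and all families are summable. We may assume that all $a_i$ and $b_j$ are non-zero. Write $V_i=v_{i1}+\dots+v_{in_i}$, repeating terms according to their multiplicity.

For a resource term $v$, put
$$E_v=\{(i,k):v_{ik}=v\},\qquad J_v=\{j:v_j=v\}.$$
Both sets are finite, and $\sum_{(i,k)\in E_v}a_i=\sum_{j\in J_v}b_j$. By positivity, one is empty exactly when the other is. Refinement gives coefficients $c_{ikj}$, for $(i,k)\in E_v$ and $j\in J_v$, such that
$$\sum_{j\in J_v}c_{ikj}=a_i,\qquad\sum_{(i,k)\in E_v}c_{ikj}=b_j .$$

For fixed $i$, we now have $n_i$ decompositions of $a_i$. Take a common refinement $(d_{i\varphi})$, indexed by the finite set $\prod_{k=1}^{n_i}J_{v_{ik}}$, so that
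$$\sum_\varphi d_{i\varphi}=a_i,\qquad\sum_{\varphi:\,\varphi(k)=j}d_{i\varphi}=c_{ikj}.$$
If $n_i=0$, there is a single empty $\varphi$, and we take $d_{i\varphi}=a_i$.

Put $W_{i\varphi}=\sum_kW_{\varphi(k)}$. Then $u_i\to_r^*V_i\to_r^*W_{i\varphi}$.

The families indexed by $(i,\varphi)$ are summable. Indeed, each $i$ has finitely many $\varphi$, each resource term occurs in finitely many $W_j$, and each $j$ is used only by the finitely many pairs in $E_{v_j}$. Finally,
$$\sum_{i,\varphi}d_{i\varphi}u_i=U,\qquad\sum_{i,\varphi}d_{i\varphi}W_{i\varphi}=\sum_j\Bigl(\sum_{(i,k)\in E_{v_j}}c_{ikj}\Bigr)W_j=W .$$
Hence $U\twoheadrightarrow W$.

**The examples.** In the Booleans, $\mathbb Q_{\ge0}$ and $\mathbb R_{\ge0}$, an equation $a+b=c+d=m\ne0$ is refined by the entries $ac/m$, $ad/m$, $bc/m$ and $bd/m$. The case $m=0$ is trivial.

The real polynomials that are non-negative on $\mathbb R$ form a positive semiring with fractions. In it,
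$$(X+1)^2+(X-1)^2=2+2X^2 .$$
A polynomial $p$ with $0\le p\le(X\pm1)^2$ has degree at most two and vanishes to order at least two at $\mp1$. So it is a non-negative scalar multiple of $(X\pm1)^2$.

A refinement of the displayed equation would therefore give $2=\alpha(X+1)^2+\beta(X-1)^2$ with $\alpha,\beta\ge0$. The coefficient of $X^2$ forces $\alpha=\beta=0$, a contradiction. ∎
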